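\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\Log}{Log}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\ol}{o_\lambda(1)}
\newcommand{\step}[1]{\medskip\noindent\emph{#1}\par\smallskip}

\title{Exact long-time tails for radiative decay}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We find the exact long-time behaviour of a finite-level atom coupled linearly to a massless Bose field, at fixed small coupling and without the rotating wave approximation. If the spectral density vanishes like $x^s$, the survival amplitude of the excited state of the symmetric spin-boson model decays exactly like $t^{-1-s}$, for every $s>0$. Without symmetry, soft bosons shift the exponents at $s=1$ by an amount that we identify, and produce a stretched exponential for $s<1$. For the reduced density matrix, at zero or positive temperature, we obtain exact tails governed by the commutator of the field alone. All these results follow from one theorem on time-ordered Gaussian expansions.
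\end{abstract}

\section{Statement of results}

An excited atom cannot decay exponentially for ever, because the Hamiltonian is bounded below. This was observed by Khalfin \cite{Kh}. The law which eventually takes over can be computed in models that reduce to a one-particle problem, such as the rotating wave approximation. For models in which the number of bosons is not limited (see \cite{HS} for background), it has remained unproved. The exponential law is known up to an error which is small with the coupling but does not decay in time \cite{BFS,HHH,AFFS}. At large times there are polynomial upper bounds, for local decay \cite{BF} and for the approach to the stationary state \cite{DK,Me}. Here we obtain exact asymptotics, with their coefficients, for finite-level atoms at small coupling.

We begin with an abstract statement. Let $V$ be a finite-dimensional complex normed space, $L$ the generator of a group of isometries of $V$, and $(B_a)_{a\in\cA}$ a finite family of operators. Let $k=(k_{ab})$ be a continuous integrable matrix function on $[0,\infty)$, and $\lambda$ a real number. A \emph{leg} is a pair $x=(a,u)\in\cA\times\mathbb R$; integration over a leg includes summation over $a$. For legs with times $u_1<\dots<u_m$ in $I=[t',t]$, put
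\[
U_I(x_1,\dots,x_m)=e^{(t-u_m)L}B_{a_m}e^{(u_m-u_{m-1})L}\cdots B_{a_1}e^{(u_1-t')L},
\]
and extend $U_I$ to a symmetric function of the legs. With $K((a,u),(b,v))=\lambda^2k_{ab}(u-v)1_{u>v}$, define
\begin{equation}\label{Z}
Z(t)=\sum_{p\ge0}\frac1{p!}\int\prod_{i=1}^pK(x_i,y_i)\;U_{[0,t]}(x_1,y_1,\dots,x_p,y_p).
\end{equation}
For $\eps\in\mathbb C^{\cA}$, let $Z_\eps$ be obtained by replacing $L$ with $L+\eps\cdot B$. Set
\[
\widetilde M=\sum_{a,b}\int_0^\infty k_{ab}(u)B_ae^{uL}B_be^{-uL}\,du .
\]
The \emph{Davies generator} $M$ is the time average of $e^{-tL}\widetilde Me^{tL}$. It commutes with $L$.

\begin{thm}\label{main}
Assume the following.
\begin{enumerate}
\item \textbf{Spectral gap:} $M$ has an algebraically simple eigenvalue $\mu\in i\mathbb R$, and its other eigenvalues have negative real part. The eigenprojection is $P=r_0l_0$, with $r_0\in V$ and $l_0\in V^*$ of norm one, and $LP=0$.
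\item \textbf{Tail:} $k=k^\sharp+k^\flat$, where $k^\sharp,k^\flat$ are continuous, $k^\sharp(t)=\kappa t^{-\beta}+O(t^{-\beta-\nu})$ and $k^\flat(t)=O(t^{-\beta'})$, for a matrix $\kappa$ and some $\beta,\beta'>1$, $\nu>0$.
\item \textbf{Causality:} if $k^\flat\ne0$, there is $\cA_0\subset\cA$ such that $l_0B_a=0$ for $a\in\cA_0$, $k^\sharp$ vanishes outside $\cA_0\times\cA$, and $k^\flat$ vanishes outside $\cA_0\times\cA_0$.
\end{enumerate}
Fix $\lambda\neq0$ small enough. For small $\eps$ and large $t$, $z(t)=l_0Z_\eps(t)r_0$ is nonzero, and as $t\to\infty$
\[
r_t:=\frac{Z_\eps(t)r_0}{z(t)}\to r(\eps),\qquad
l_t:=\frac{l_0Z_\eps(t)}{z(t)}\to l(\eps),\qquad
\frac{z(t+\theta)}{z(t)}\to e^{\theta\gamma(\eps)},
\]
where $r,l,\gamma$ are holomorphic. Write $\kappa[f_1,f_2]=\lambda^2\sum_{a,b}\kappa_{ab}\,\partial_af_1(0)\,\partial_bf_2(0)$. There is $\nu'>0$ such that, at $\eps=0$ and uniformly in $\theta\in[0,1]$,
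\begin{align}
\log\frac{z(t+\theta)}{z(t)}&=\theta\gamma-\theta\,\frac{t^{1-\beta}}{\beta-1}\,\kappa[\gamma,\gamma]+O(t^{1-\beta-\nu'}),\label{m1}\\
(r_t,l_t)&=(r,l)-\frac{t^{1-\beta}}{\beta-1}\bigl(\kappa[r,\gamma],\kappa[\gamma,l]\bigr)+O(t^{1-\beta-\nu'}),\label{m2}\\
\frac{Z(t)}{z(t)}&=r_tl_t+t^{-\beta}\kappa[r,l]+O(t^{-\beta-\nu'}).\label{m3}
\end{align}
If $k^\sharp$ decays exponentially, so does $Z(t)/z(t)-rl$.
\end{thm}

Every coefficient is thus a product of two responses to a constant field $\eps$. The part $k^\flat$ may decay much more slowly than $k^\sharp$ without affecting the exponents. Throughout, $O$ and $o$ refer to $t\to\infty$ at fixed $\lambda$, whereas $\ol$ tends to zero with $\lambda$. We claim no uniformity in $\lambda$ for the tails.

We turn to the physical model. Let $H_S$ and $D_a$ be Hermitian operators on a Hilbert space $\mathcal H_S$ of finite dimension at least two. On the bosonic Fock space over $L^2(\mathbb R^3)$, with vacuum $\Omega$, let $H_f$ be the second quantization of $\omega(q)=|q|$, and $\Phi(g)=a^*(g)+a(g)$. For $g_a,\omega^{-1/2}g_a\in L^2$, set
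\[
H=H_S+H_f+\lambda\sum_aD_a\otimes\Phi(g_a),\qquad h_{ab}(t)=\langle g_a,e^{-it\omega}g_b\rangle .
\]
The survival amplitudes are the entries of the matrix $A(t)$ defined by
\[
\langle\phi,A(t)\psi\rangle=\langle\phi\otimes\Omega,e^{-itH}\psi\otimes\Omega\rangle .
\]
We assume that, for some $s,\nu>0$ and some matrix $J\ge0$,
\begin{equation}\label{htail}
h(t)=(it)^{-1-s}J+O(t^{-1-s-\nu}).
\end{equation}
This holds if $h(t)=\int_0^\infty e^{-itx}x^sj(x)\,dx$ with $j$ a Schwartz function. The value $s=1$ is called Ohmic. Let $P_e$ be the eigenprojections of $H_S$ and $\hat h(x)=\int_{\mathbb R}e^{itx}h(t)\,dt$. The \emph{golden rule} is the assumption that the lowest eigenvalue of $H_S$ is simple, say $0$ with unit eigenvector $\chi$, and that
\[
\mathcal R=\sum_{e>e'}\sum_{a,b}\hat h_{ab}(e-e')P_eD_aP_{e'}D_bP_e
\]
is positive definite on $\chi^\perp$. We write $\xi^*$ for the form $\langle\xi,\cdot\rangle$.

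\begin{thm}\label{amp}
Assume \eqref{htail} and the golden rule, and fix $\lambda\ne0$ small enough. Let $z(t)=\langle\chi,A(t)\chi\rangle$. For the Hamiltonian $H+\eps\cdot D$ with $\eps$ real and small, the bottom $E(\eps)$ of the spectrum and the vector $r(\eps)=\lim A(t)\chi/z(t)$ are well defined and analytic. At $\eps=0$, put $m_a=\partial_aE$ and
\[
\vartheta=\lambda^2\sum J_{ab}m_am_b,\qquad
\xi=\lambda^2\sum J_{ab}m_b\,\partial_ar,\qquad
Q=\lambda^2\sum J_{ab}\,\partial_ar\,(\partial_br)^* .
\]
Then
\begin{equation}\label{Aasym}
\frac{A(t)}{z(t)}=\Bigl(r+\frac{\xi+o(1)}{s(it)^s}\Bigr)\Bigl(r^*+\frac{\xi^*+o(1)}{s(it)^s}\Bigr)+\frac{Q+o(1)}{(it)^{1+s}},
\end{equation}
and, with a constant $c>0$,
\begin{equation}\label{zasym}
e^{iEt}z(t)=\begin{cases}
c\bigl(1+\frac{\vartheta+o(1)}{s(s-1)}(it)^{1-s}\bigr)&\text{if }s>1,\\[2pt]
(c+o(1))\,(it)^{-\vartheta}&\text{if }s=1,\\[2pt]
\exp\bigl(-\frac{\vartheta+o(1)}{s(1-s)}(it)^{1-s}\bigr)&\text{if }s<1.
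\end{cases}
\end{equation}
Moreover $m_a=\langle\chi,D_a\chi\rangle+\ol$ and $\partial_ar=-H_S^{-1}(1-\chi\chi^*)D_a\chi+\ol$.
\end{thm}

For $s>1$, the states $\psi\otimes\Omega$ which decay completely are those with $\psi\perp r$, and for them
\[
\langle\psi,A(t)\psi\rangle=\bigl(c\langle\psi,Q\psi\rangle+o(1)\bigr)e^{-iEt}(it)^{-1-s}.
\]
This is Khalfin's tail. Suppose that there is a single coupling operator $D$ and that $J>0$. The golden rule for the first excited level shows that $D\chi\notin\mathbb C\chi$. So $\partial r\ne0$, and since $\langle\chi,r\rangle=1$ and $\langle\chi,\partial r\rangle=0$, the form $Q$ does not vanish on $r^\perp$. For $s=1$, $\vartheta$ is the exponent of the infrared catastrophe, and our formula for it is exact in $\lambda$.

The second application concerns the reduced dynamics
\[
\Lambda_t\rho=\Tr_{\rm Fock}\,e^{-itH}(\rho\otimes\Omega\Omega^*)e^{itH}.
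\]
Here $\omega$ may be any self-adjoint operator on a one-boson space and the $g_a$ any vectors, the evolution being defined by its Dyson series. This includes thermal reservoirs in the Araki--Woods representation. Real and imaginary parts of $h$ are taken entrywise. The function $\Im h$ gives the commutator of the field and does not depend on the temperature.

\begin{thm}\label{red}
Assume that $h(t)=O(t^{-\beta'})$ and $\Im h(t)=\kappa t^{-\beta}+O(t^{-\beta-\nu})$, with $\beta,\beta'>1$ and $\nu>0$. Assume that the Davies semigroup of $\Lambda_t$ drives every state to one state $\rho_0$. (In the setting of Theorem \ref{amp}, this follows from the golden rule.) Fix $\lambda\ne0$ small enough, and let $\rho_\infty(\eps)$ be the limit of $\Lambda_t\rho_0$ for $H+\eps\cdot D$. It is analytic near $0$. For every state $\rho$ and every traceless matrix $\psi$,
\begin{align}
t^{\beta-1}(\Lambda_t\rho-\rho_\infty)&\to-\frac{2\lambda^2}{\beta-1}\sum_{a,b}\kappa_{ab}\Tr(D_b\rho_\infty)\,\partial_a\rho_\infty,\label{r1}\\
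t^{\beta}\Lambda_t\psi&\to2\lambda^2\sum_{a,b}\kappa_{ab}\Bigl(\int_0^\infty\Tr(D_b\Lambda_u\psi)\,du\Bigr)\partial_a\rho_\infty.\label{r2}
\end{align}
We have $\rho_\infty=\rho_0+\ol$. If there is a single coupling operator $D$ and $[D,\rho_0]\ne0$, then $\partial\rho_\infty\ne0$ and the integral in \eqref{r2} is a nonzero linear form in $\psi$. If $\Im h$ decays exponentially, so does $\Lambda_t\rho-\rho_\infty$.
\end{thm}

The closest earlier theorem is that of De Roeck and Kupiainen \cite{DK}, who prove $\Lambda_t\rho-\rho_\infty=O(t^{-a})$ when $\int(1+t)^a|h|<\infty$. For $h(t)=(1+it)^{-2}$ this allows any $a<1$, while the exponents in \eqref{r1} and \eqref{r2} are $2$ and $3$.

Here is what these theorems give for the spin-boson model, where $H_S=\Delta(1+\sigma_z)/2$ with $\Delta>0$, the excited state is $\uparrow$, and $D=\cos\varphi\,\sigma_x+\sin\varphi\,\sigma_z$.

\begin{cor}\label{sb}
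Let $h(t)=(1+it)^{-1-s}$, and let $\lambda\ne0$ be small enough.
\begin{enumerate}
\item If $\varphi=0$ and $s>0$, then $\langle\uparrow,A(t)\uparrow\rangle\sim c'e^{-iEt}(it)^{-1-s}$ with $c'>0$.
\item If $0<\varphi<\pi/2$ and $s=1$, then $\vartheta=\lambda^2(\sin^2\varphi+\ol)$. For $\psi\ne0$, $e^{iEt}\langle\psi,A(t)\psi\rangle$ is asymptotic to a positive multiple of $(it)^{-2-\vartheta}$ if $\psi\perp r$, and of $(it)^{-\vartheta}$ otherwise.
\item If $\varphi=0$ and $s=1$, then $p(t)=\Tr(\sigma_x\Lambda_t\rho)$ satisfies $t^3p(t)\to c''\int_0^\infty p$, with $c''=(8+\ol)\lambda^2/\Delta$. The integral is nonzero for all $\rho$ outside a plane section of the Bloch ball.
\end{enumerate}
\end{cor}

In the rotating wave approximation, the coherence is proportional to the survival amplitude and decays like $t^{-2}$ for $s=1$. By the last item, that approximation gives the wrong exponent however small the coupling is.

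The form of our coefficients has precedents in physics. Sassetti and Weiss \cite{SW} and Horner \cite{Ho} express tails of equilibrium correlations through static susceptibilities. Khalfin tails of partially resummed reduced dynamics are computed in \cite{Dd,RF}, where they come from a single bath correlation spanning the time interval. An Ohmic exponent similar to $\vartheta$ is studied numerically in \cite{RNZH}. That one long bond dominates is a theorem for long-range ferromagnets \cite{NS,Ao}, but those proofs use a positivity which is absent in real time.

From \cite{DK} we take the representation of the dynamics as a polymer gas on blocks of length of order $\lambda^{-2}$. We prove a renewal inequality for the influence of one block on another, and then treat the bonds between blocks as complex variables. The Schwarz lemma then isolates the bonds joining the two ends of the time interval. Sections \ref{prelim} to \ref{coef} contain the abstract theory, and Sections \ref{atoms} and \ref{spin} the applications.

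\section{Preliminary results}\label{prelim}

Until Section \ref{atoms} we work under the hypotheses of Theorem \ref{main}. Constants $C$ do not depend on $\lambda$. For $\eps$ and $k$, $|\cdot|$ is the sum of the moduli of the entries.

\subsection{Sources}

For a \emph{source} $f\in L^1(\cA\times I)$, set
\[
Z(I;f)=\sum_{p,q\ge0}\frac1{p!\,q!}\int\prod_{i=1}^pK(x_i,y_i)\prod_{j=1}^qf(w_j)\;U_I(\mathbf x,\mathbf y,\mathbf w).
\]
This is an entire function of $f$, and $Z_\eps(t)=Z([0,t];\eps)$. Its functional derivative $\nabla_x=\delta/\delta f(x)$ is obtained by adding the leg $x$ in $U_I$. With $B=\max(1,\max_a\|B_a\|)$,
\begin{equation}\label{apriori}
\|\nabla_{x_1}\cdots\nabla_{x_m}Z(I;f)\|\le B^m\exp\bigl(B^2\lambda^2|I|\,\|k\|_1+B\|f\|_1\bigr).
\end{equation}
Termwise differentiation gives
\begin{equation}\label{eom}
\partial_tZ_\eps(t)=(L+\eps\cdot B)Z_\eps(t)+\lambda^2\sum_{a,b}\int_0^tk_{ab}(u)B_a\nabla_{(b,t-u)}Z_\eps(t)\,du .
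\end{equation}
For $t>v$, $\nabla_{(b,v)}Z_\eps(t)$ satisfies the same equation, with initial value $B_bZ_\eps(v)$.

\subsection{The weak coupling limit}

\begin{lem}\label{markov}
Let $|\eps|\le\lambda^2$. Suppose that $Z_\eps(t')$, $\nabla_xZ_\eps(t')$ and $\nabla_x\nabla_yZ_\eps(t')$ have norm at most $\mathcal B$ for $\max(0,t-\lambda^{-2})\le t'\le t$. Then
\[
\|\partial_tZ_\eps(t)-(L+\eps\cdot B+\lambda^2\widetilde M)Z_\eps(t)\|\le C\mathcal B\lambda^2\Bigl(\int_t^\infty|k|+\ol\Bigr).
\]
\end{lem}
\begin{proof}
Let $u\le\min(t,\lambda^{-2})$. Duhamel's formula and \eqref{eom} show that, up to errors of norm $C\mathcal B\lambda^2u$, $Z_\eps(t)$ equals $e^{uL}Z_\eps(t-u)$ and $\nabla_{(b,t-u)}Z_\eps(t)$ equals $e^{uL}B_bZ_\eps(t-u)$. Hence, for all $u\le t$,
\[
\|\nabla_{(b,t-u)}Z_\eps(t)-e^{uL}B_be^{-uL}Z_\eps(t)\|\le C\mathcal B\min(1,\lambda^2u).
\]
Insert this in \eqref{eom} and use $\int|k(u)|\min(1,\lambda^2u)\,du=\ol$.
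\end{proof}

The next lemma is essentially Davies's theorem \cite{Da}.

\begin{lem}\label{block}
For every $\delta>0$ there are $\tau\ge1$, $c_0\in(0,1)$ and $C_0$ such that the following holds for small $\lambda$, with $\ell=\tau\lambda^{-2}$. If $\ell\le|I|\le3\ell$, $\int_I|f|\le c_0$ and $\|O_\pm-1\|\le c_0$, then $T=e^{-\lambda^2\mu|I|}O_+Z(I;f)O_-$ satisfies
\[
\|T-P\|\le\delta/2,\qquad\|\nabla_{x_1}\cdots\nabla_{x_m}T\|\le C_0^m\quad(m\ge1).
\]
\end{lem}
\begin{proof}
Choose $\tau$ with $\|e^{u(M-\mu)}-P\|\le\delta/6$ for $u\ge\tau$. By \eqref{apriori}, the derivative bound holds, and for small $c_0$ the effect of $f$ and $O_\pm$ on $T$ is at most $\delta/6$. Since $e^{tL}P=P$, it remains to prove that $W(t)=e^{-tL}Z(t)$ equals $e^{\lambda^2tM}+\ol$ uniformly on $[0,3\ell]$.

By Lemma \ref{markov} and \eqref{apriori}, on this interval $\|W'\|\le C\lambda^2$ and
\[
W(t)=1+\lambda^2\int_0^te^{-uL}\widetilde Me^{uL}W(u)\,du+\ol .
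\]
The trigonometric polynomial $e^{-uL}\widetilde Me^{uL}-M$ has mean zero, hence a bounded primitive. An integration by parts therefore lets us replace $e^{-uL}\widetilde Me^{uL}$ by $M$, at a cost $C\lambda^2$. Gronwall's lemma concludes.
\end{proof}

\subsection{A renewal inequality for polymer gases}

Let $w$ be a complex function on the nonempty subsets of $\{1,\dots,n\}$. For $\Lambda\subset\{1,\dots,n\}$, let $\Xi_\Lambda$ be the sum of $\prod w(p)$ over all families of disjoint nonempty subsets $p$ of $\Lambda$, the empty family giving $1$.

\begin{lem}\label{polymer}
For every $\alpha>1$ there is $\eta\in(0,1/4)$ with the following property. Let $S$ be a symmetric matrix with $S_{ii}=0$ and $0\le S_{ij}\le\eta|i-j|^{-\alpha}$. Assume that $|w(\{i\})|\le\eta$ and that, for $|p|\ge2$, $|w(p)|$ is at most the sum of $\prod_{\{i,j\}\in g}S_{ij}$ over the connected graphs $g$ with vertex set $p$. Put $G=\sum_{m\ge1}(20S)^m$.

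Then $\Xi_\Lambda\ne0$, and the ratios $q(i,\Lambda)=\Xi_\Lambda/\Xi_{\Lambda\setminus i}$ satisfy, for distinct $i,j\in\Lambda$,
\[
|q(i,\Lambda)-1|\le\tfrac12,\qquad|q(i,\Lambda)-q(i,\Lambda\setminus j)|\le G_{ij}\le|i-j|^{-\alpha}.
\]
If moreover $1\le N\le n/4$ and $S_{ij}\le\bar s$ whenever $i\le N$ and $j>n-N$, then
\begin{equation}\label{corner}
G_{1n}\le C(\bar s+N^{1-\alpha}n^{-\alpha}).
\end{equation}
\end{lem}
\begin{proof}
The convolution square of $(1+|i|)^{-\alpha}$ is at most a constant times this sequence. So $G_{ij}\le(1+|i-j|)^{-\alpha}$ for all $i,j$ if $\eta$ is small.

Let $S_*=\max_i\sum_jS_{ij}$, and take $\eta$ so small that $\eta+e^{4S_*}\le3/2$. The sum of $\prod2S_{jj'}$ over the connected graphs containing $i$, the trivial one included, is at most $e^{4S_*}\le2$. Indeed, such a graph consists of edges $\{i,j\}$, each carrying a smaller, possibly trivial, connected graph containing $j$. Induction on the number of edges thus gives the bound $\prod_j(1+4S_{ij})$. A connected graph on $p$ has at least $|p|-1$ edges, whence
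\begin{equation}\label{onept}
\sum_{p\ni i}2^{|p|-1}|w(p)|\le\tfrac12 .
\end{equation}
For $i\ne j$ let $W_{ij}=\sum_{p\ni i,j}2^{|p|-1}|w(p)|$, and let $W_{ii}=0$. A connected graph containing $i$ and $j$ consists of a path from $i$ to $j$ and one connected graph attached at each vertex of the path. Therefore $W\le2\sum_{m\ge1}(4S)^m$ entrywise.

We now use the classical induction on ratios (see \cite{Do}). Singling out the set which contains $i$ gives
\begin{equation}\label{rec}
q(i,\Lambda)=1+\sum_{i\in p\subset\Lambda}w(p)\prod_{y\in p\setminus i}q(y,\Lambda_y)^{-1},
\end{equation}
where $\Lambda_y$ is $\Lambda$ without $i$ and without the points of $p$ smaller than $y$. By \eqref{onept} and induction on $|\Lambda|$, we get $|q-1|\le1/2$, and so $\Xi_\Lambda\ne0$.

Let $u_{ij}=\max_\Lambda|q(i,\Lambda)-q(i,\Lambda\setminus j)|$ and $u_{ii}=0$. Compare \eqref{rec} for $\Lambda$ and $\Lambda\setminus j$. The sets containing $j$ contribute at most $W_{ij}$. For any other set, the product changes by at most $2^{|p|-2}\sum_{y\in p\setminus i}4u_{yj}$. This yields the renewal inequality
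\[
u\le W+2Wu .
\]
Iterating it, and using $2W\le16S(1-4S)^{-1}$, we obtain $u\le16S(1-20S)^{-1}\le G$.

Finally, cut each path from $1$ to $n$ at its first step beyond $n/2$:
\[
G_{1n}\le C\sum_{i\le n/2<j}i^{-\alpha}S_{ij}(n+1-j)^{-\alpha}.
\]
The terms with $i\le N$ and $j>n-N$ contribute at most $C\bar s$. In every other term, at least two of the numbers $i$, $j-i$, $n+1-j$ exceed $N$, and the largest is at least $n/3$. Summing over the two smaller ones gives \eqref{corner}.
\end{proof}

\section{The main lemma}\label{mainlemma}

If $k^\flat=0$, take $\beta'=\beta$. Fix $1<\alpha<\min(\beta,\beta')$, and put
\[
R=2^{\beta-\alpha},\qquad\sigma(d)=\lceil\log_2(1+d)\rceil,\qquad\text{so that }R^{\sigma(d)}\le R^2d^{\beta-\alpha}\text{ for }d\ge1.
\]
Take $\eta$ from Lemma \ref{polymer}, set $\delta=\eta/(16R)$, and take $\tau,c_0,C_0,\ell$ from Lemma \ref{block}. Write $\bar P=1-P$. Let $\|f\|_*$ be the supremum of $\int|f|$ over the intervals of length $3\ell$.

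Cut an interval $I$ into consecutive blocks $I_1,\dots,I_n$, with $n\ge2$ and $\ell\le|I_j|\le3\ell$. Introduce complex variables $\zeta_j$ for $j<n$ and $\zeta_{ij}$ for $i<j$. Split $K=K^\sharp+K^\flat$ as $k$ is split. Let $K^\zeta=K^\flat+\zeta_{ij}K^\sharp$ on $I_j\times I_i$ for $i<j$, and $K^\zeta=0$ elsewhere. For $\phi\in V^*$ and $\psi\in V$, set
\begin{equation}\label{Xi}
\Xi=\sum_{p\ge0}\frac1{p!}\int\prod_{m=1}^pK^\zeta(x_m,y_m)\;\phi\,Z_n(P+\zeta_{n-1}\bar P)Z_{n-1}\cdots(P+\zeta_1\bar P)Z_1\psi,
\end{equation}
where $Z_j$ is $Z(I_j;f)$ differentiated at those legs $x_m,y_m$ which lie in $I_j$. If all the $\zeta$'s equal $1$, then $\Xi=\phi Z(I;f)\psi$: we have only summed first over the pairs internal to each block.

We call the data \emph{admissible} if
\[
\|f\|_*,\ \|\phi-l_0\|,\ \|\psi-r_0\|\le c_0,\qquad|\zeta_j|\le R,\qquad|\zeta_{ij}|\le R^{\sigma(j-i)} .
\]
We keep the points separating the blocks fixed, so that the admissible data form a convex set. A \emph{change in block $i$} modifies $f$ on $I_i$ only. If $i=1$ it may also modify $\psi$ and the left end of $I$, and if $i=n$ it may also modify $\phi$ and the right end. We write $\Delta_i$ for the increment under such a change between admissible data.

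\begin{lem}[Main Lemma]\label{ML}
For small $\lambda$, $\Xi$ does not vanish on admissible data. Its continuous logarithm $F$ satisfies $|\Delta_iF|\le C$ and, for $i\ne j$,
\[
|\Delta_i\Delta_jF|\le8G_{ij}\le8|i-j|^{-\alpha}.
\]
Here $G$ is associated, as in Lemma \ref{polymer}, with
\begin{equation}\label{S}
S_{ij}=\frac\eta2\,1_{d=1}+\frac\eta{4R^2}\bigl(d^{-\beta'}+|\zeta_{ij}|d^{-\beta}\bigr),\qquad d=j-i\ge1 .
\end{equation}
If the sources involved have $\|f\|_*\le c_0/2$, then for legs $x$ in $I_i$ and $y$ in $I_j$, $i\ne j$,
\begin{equation}\label{cauchy}
|\nabla_xF|\le C,\qquad|\nabla_x\Delta_jF|+|\nabla_x\nabla_yF|\le C|i-j|^{-\alpha}.
\end{equation}
\end{lem}

\noindent\emph{Proof.} Note that $S_{ij}\le\eta d^{-\alpha}$.

\step{Step 1: $e^{-\lambda^2\mu|I|}\Xi$ is the partition function of a polymer gas.}
Put $T_j=e^{-\lambda^2\mu|I_j|}Z_j$. Absorb $1+(\psi-r_0)l_0$ on the right of $T_1$, and $1+r_0(\phi-l_0)$ on the left of $T_n$. The boundary vectors in \eqref{Xi} become $l_0$ and $r_0$, and Lemma \ref{block} applies to each $T_j$.

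Expand the factors $P+\zeta_j\bar P$. Draw a \emph{link} between $j$ and $j+1$ if $\zeta_j\bar P$ is chosen, and an \emph{arc} between $i$ and $j$ if at least one pair of legs joins $I_i$ to $I_j$. Since $P=r_0l_0$, the integrand is a product of scalars, one for each maximal chain of linked sites. The contribution of a graph therefore factorizes over its connected components.

For $|p|\ge2$, let $w(p)$ be the total contribution of the connected graphs on $p$. Let $w(\{j\})=l_0T_jr_0-1$, with $T_j$ undifferentiated. Then $e^{-\lambda^2\mu|I|}\Xi=\Xi_{\{1,\dots,n\}}$. A change in block $i$ affects $w(p)$ only if $i\in p$.

\step{Step 2: The weights satisfy the hypotheses of Lemma \ref{polymer}.}
Clearly $|w(\{j\})|\le\delta\le\eta$. In a larger component, site $j$ carries an operator $\pi'T_j\pi$ with $\pi,\pi'\in\{P,\bar P\}$. If the site has $m\ge1$ legs, this operator has norm at most $4C_0^m\le4\delta(C_0/\delta)^m$. If it has none, it has a link. Then $\pi'P\pi=0$, and the norm is at most $4\|T_j-P\|\le4\delta$.

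Each site thus provides a factor $4\delta\le1$, and there are fewer links than sites. So a graph weighs at most the product of $4R\delta=\eta/4$ per link and $\exp((C_0/\delta)^2\bar K_{ij})-1$ per arc, where $\bar K_{ij}=\int_{I_j\times I_i}|K^\zeta|$.

For $d=1$ we use $\lambda^2\int_0^\infty\min(u,3\ell)(1+u)^{-\alpha}du=\ol$. For $d\ge2$ the blocks are at distance at least $d\ell/2$, and $\lambda^2\ell^{2-\alpha}=\ol$. In both cases
\begin{equation}\label{Kbar}
\bar K_{ij}\le\ol\bigl(d^{-\beta'}+|\zeta_{ij}|d^{-\beta}\bigr).
\end{equation}
For small $\lambda$, the possible connections between $i$ and $j$ (a link, an arc, or both) therefore have total weight at most $S_{ij}$.

\step{Step 3: The bounds on $F$.}
Let $\Lambda=\{1,\dots,n\}$. By Lemma \ref{polymer}, $\Xi\ne0$. As $\Xi_{\Lambda\setminus i}$ ignores block $i$,
\[
\Delta_iF=\lambda^2\mu\,\Delta_i|I|+\Delta_i\Log q(i,\Lambda),
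\]
with the principal logarithm, and this is bounded. As $q(i,\Lambda\setminus j)$ ignores block $j$,
\[
\Delta_i\Delta_jF=\Delta_i\Delta_j\bigl[\Log q(i,\Lambda)-\Log q(i,\Lambda\setminus j)\bigr].
\]
The bracket is at most $2G_{ij}$ in modulus. Finally, $F$ is holomorphic in $f$. Apply Cauchy's estimate in the direction of arbitrary $L^1$ functions supported in $I_i$ and $I_j$. This gives \eqref{cauchy}, by duality between $L^1$ and $L^\infty$. \qed

\section{Proof of the main theorem}\label{proof}

For $t\ge2\ell$, cut $[0,t]$ into $n=\lfloor t/\ell\rfloor$ equal blocks. A \emph{final datum} is a pair $X=(\theta,\phi)$ with $0\le\theta\le\ell$ and $\|\phi-l_0\|\le c_0$. An \emph{initial datum} $Y=(\theta',\psi)$ is defined in the same way. They extend the two end blocks, so that $I=[-\theta',t+\theta]$. For $|\eps|\le\eps_0:=c_0/(12\ell)$, the constant source $\eps$ has $\|\eps\|_*\le c_0/4$. By the Main Lemma we can define
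\[
F_t(X,Y)=\log\phi Z_\eps(t+\theta+\theta')\psi,
\]
continuously in $(t+\theta+\theta',\phi,\psi,\eps)$. With $X_0=(0,l_0)$ and $Y_0=(0,r_0)$, set
\begin{gather*}
b^+_t(X)=F_t(X,Y_0)-F_t(X_0,Y_0),\qquad b^-_t(Y)=F_t(X_0,Y)-F_t(X_0,Y_0),\\
\Box F_t(X,Y)=F_t(X,Y)-F_t(X,Y_0)-F_t(X_0,Y)+F_t(X_0,Y_0).
\end{gather*}
Thus $\Box$ is of the form $\Delta_1\Delta_n$. All estimates below are uniform in $X$ and $Y$.

\step{Step 1: The limits $\gamma$, $r$ and $l$ exist.}
We have $|b_t^\pm|\le C$ and
\begin{equation}\label{incr}
b^+_{t+\theta'}(X)-b^+_t(X)=\Box F_t\bigl(X,(\theta',r_0)\bigr)=O(t^{-\alpha}),
\end{equation}
and likewise for $b^-_t$. Hence $b_t^\pm=b^\pm+O(t^{1-\alpha})$ uniformly in $\eps$, with $b^\pm$ holomorphic. The derivatives at $\eps=0$ converge at the same rate.

The limit of $b_t^+(\theta,l_0)=\log z(t+\theta)-\log z(t)$ is continuous and additive in $\theta$, so it has the form $\theta\gamma$. Since $e^{b_t^+(0,\phi)}=\phi r_t$ for all $\phi$ in a ball, $r_t$ converges. So does $l_t$, and
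\begin{equation}\label{b}
b^+(\theta,\phi)=\theta\gamma+\log\phi r,\qquad b^-(\theta',\psi)=\theta'\gamma+\log l\psi .
\end{equation}
The bound $|b^\pm|\le C$ also gives $|\gamma|\le C\lambda^2$ and $\|r\|,\|l\|\le C$.

\medskip
From now on $\eps=0$, $t$ is large, and we assume, as we may, that $\nu\le1$. Let $N=\lceil t^{\nu/5}\rceil$. Call $\zeta_{ij}$ \emph{long} if $i\le N$ and $j>n-N$. For $0\le u\le1$, let $F^u$ be the function $F$ with the long variables equal to $u$ and the others equal to $1$. So $\Box F_t=\Box F^1$ at $f=0$.

\step{Step 2: At $f=0$, $\Box F^0=O\bigl(t^{-\beta}(t^{\alpha-\beta'}+N^{1-\alpha})\bigr)$.}
Say that $\zeta_j$ has length $1$ and covers $j$, and that $\zeta_{ii'}$ has length $i'-i$ and covers each $j$ with $i\le j<i'$. We claim that $\Box F=0$ whenever, for some $j<n$, all the variables covering $j$ vanish.

In this situation $P$ stands between $Z_{j+1}$ and $Z_j$ in \eqref{Xi}, and only $K^\flat$ joins the two sides. If $k^\flat=0$, then $\Xi$ is a function of $X$ times a function of $Y$. If $k^\flat\ne0$, expand the factor $l_0Z_j\cdots Z_1\psi$ into products $U$. If a term has legs, the latest one is the later end of a pair or the earlier end of a $K^\flat$ pair. Either way its index $a$ lies in $\cA_0$. Since $l_0e^{vL}=l_0(P+\zeta_i\bar P)=l_0$ and $l_0B_a=0$, the term vanishes. The factor thus reduces to $l_0\psi$, and $\Xi$ is again such a product. Hence $e^{\Box F}=1$, and the claim follows by continuity in $(X,Y)$.

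Consequently, every monomial in the Taylor series of $\Box F$ in the $\zeta$'s covers every $j<n$. The lengths $d_1,\dots,d_m$ of its variables have sum at least $n-1$, so
\[
\sum_i\sigma(d_i)\ge\log_2\prod_i(1+d_i)\ge\log_2n .
\]
Set the long variables to $0$, and every other variable of length $d$ to $\zeta^{\sigma(d)}$. Then $\Box F$ becomes a holomorphic function of $\zeta$ on $|\zeta|\le R$, which vanishes at $0$ to order at least $\log_2n$. By \eqref{S} and \eqref{corner}, it is bounded by $C(n^{-\beta'}+N^{1-\alpha}n^{-\alpha})$. At $\zeta=1$, the Schwarz lemma improves this bound by the factor $R^{-\log_2n}=n^{\alpha-\beta}$, as required.

\step{Step 3: $\Box F_t(X,Y)=t^{-\beta}\kappa[b^+(X),b^-(Y)]+O(t^{-\beta-\nu'})$ for some $\nu'>0$.}
Let $\mathcal I_-$ be the union of the first $N$ blocks, and $\mathcal I_+$ that of the last $N$. Differentiating \eqref{Xi} in $u$ inserts one pair of legs, so
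\begin{equation}\label{flow}
\partial_uF^u=\int_{\mathcal I_+\times\mathcal I_-}K^\sharp(x,y)\bigl(\nabla_xF^u\,\nabla_yF^u+\nabla_x\nabla_yF^u\bigr).
\end{equation}
By \eqref{cauchy}, $F^u-F^1=O(N^2t^{-\beta})$ for $\|f\|_*\le c_0/2$. Cauchy's estimate then gives $\nabla_xF^u=\nabla_xF^1+O(N^2t^{-\beta})$ at $f=0$. On the domain of integration we also have $\nabla_x\nabla_yF^u=O(t^{-\alpha})$ and $k^\sharp=t^{-\beta}(\kappa+O(Nt^{-\nu}))$. Let
\[
m_a^\pm(X,Y)=\int_{\mathcal I_\pm}\nabla_{(a,v)}F^1\,dv=O(N).
\]
Integrating \eqref{flow} at $f=0$, we get
\begin{equation}\label{first}
t^\beta(F^1-F^0)=\lambda^2\sum_{a,b}\kappa_{ab}\,m_a^+m_b^-+O(N^4t^{-\nu}).
\end{equation}

By \eqref{cauchy}, $m^+$ varies by $O(Nt^{-\alpha})$ when $Y$ changes, and $m^-$ does so when $X$ changes. Up to $O(N^2t^{-\alpha})$, $\Box(m_a^+m_b^-)$ is therefore
\[
\bigl(m_a^+(X,Y_0)-m_a^+(X_0,Y_0)\bigr)\bigl(m_b^-(X_0,Y)-m_b^-(X_0,Y_0)\bigr).
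\]
Now the derivative $\partial_aF_t$ with respect to $\eps_a$ is the integral of $\nabla_{(a,v)}F^1$ over all of $I$. The first factor thus equals
\[
\partial_ab_t^+(X)-\int_{I\setminus\mathcal I_+}\nabla_{(a,v)}\Delta_nF^1\,dv=\partial_ab^+(X)+O(N^{1-\alpha}),
\]
by \eqref{cauchy} and Step 1. Likewise, the second is $\partial_bb^-(Y)+O(N^{1-\alpha})$. Apply $\Box$ to \eqref{first} and use Step 2. By the choice of $N$, every error is bounded by a negative power of $t$.

\step{Step 4: Conclusion.}
Decrease $\nu'$ so that $\nu'\le\min(1,\beta-1)$. Sum \eqref{incr}, with $\theta'=\ell$, over the times $t,t+\ell,t+2\ell,\dots$ Since $b^-(\ell,r_0)=\ell\gamma$, Step 3 gives
\[
b_t^+(X)=b^+(X)-\frac{t^{1-\beta}}{\beta-1}\kappa[b^+(X),\gamma]+O(t^{1-\beta-\nu'}).
\]
For $X=(\theta,l_0)$ this is \eqref{m1}. For $X=(0,\phi)$, exponentiation and \eqref{b} give the expansion of $\phi r_t$ for all $\phi$ in a ball. The same argument applies to $l_t$, which proves \eqref{m2}. For $X=(0,\phi)$ and $Y=(0,\psi)$,
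\[
\phi\bigl(Z(t)/z(t)-r_tl_t\bigr)\psi=(\phi r_t)(l_t\psi)\bigl(e^{\Box F_t(X,Y)}-1\bigr),
\]
and Step 3 gives \eqref{m3}.

If $k^\sharp$ decays exponentially, choose $1<\alpha<\beta'$ and $\beta=\alpha+1$, so that $R=2$. Then \eqref{Kbar} holds with $2^{-d}d^{-\alpha}$ in place of $d^{-\beta}$. With the same change in \eqref{S}, the Main Lemma holds for $\sigma(d)=d$. The argument of Step 2, with no variable set to zero, gives $|\Box F_t|\le C2^{-n}$. By \eqref{incr} and the last display, $r_t-r$, $l_t-l$ and $Z/z-r_tl_t$ decay exponentially. \qed

\section{The coefficients at weak coupling}\label{coef}

The functions $r$ and $l$ are only controlled on a ball of radius of order $\lambda^2$. To see that their derivatives do not vanish, we use the equation of motion. Let $\widetilde M'=\sum_{a,b}\int_0^\infty k_{ab}(u)e^{-uL}B_ae^{uL}B_b\,du$.

\begin{prop}\label{weak}
Uniformly in $|\eps|\le\eps_0$,
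\begin{equation}\label{w0}
(\gamma-L-\eps\cdot B-\lambda^2\widetilde M)r=\lambda^2\ol .
\end{equation}
At $\eps=0$,
\begin{align}
(\gamma-L-\lambda^2\widetilde M)\,\partial_ar&=(B_a-\partial_a\gamma)r+\ol,\label{w1}\\
\partial_al\,(\gamma-L-\lambda^2\widetilde M')&=l(B_a-\partial_a\gamma)+\ol.\label{w2}
\end{align}
\end{prop}
\begin{proof}
Let $t$ be large and $t-\lambda^{-2}\le t'\le t$. The Main Lemma gives $|\phi Z([0,t'];\eps+f)\psi|\le C|z(t)|$ for all admissible $\phi,\psi$ and all $f$ supported in two blocks with $\|f\|_1\le c_0/2$. By Cauchy's estimate, Lemma \ref{markov} applies with $\mathcal B=C|z(t)|$. Apply its conclusion to $r_0$, integrate over $[t,t+\theta]$ and divide by $\theta z(t)$. We have $Z_\eps(t+v)r_0/z(t)\to e^{v\gamma}r$ uniformly in $v\in[0,\ell]$. Letting $t\to\infty$ and then $\theta\to0$ gives \eqref{w0}.

As $\eps_0$ is a fixed multiple of $\lambda^2$, Cauchy's estimate turns \eqref{w0} into \eqref{w1}. By time reversal, the transpose of $Z$ is the series \eqref{Z} built from the transposes of $L$, $B_a$ and $k$. The same argument applied to it gives \eqref{w2}.
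\end{proof}

\section{Application to atoms in a Bose field}\label{atoms}

\subsection{The Dyson series}

A product of $m$ field operators, applied to the vacuum or to an exponential vector $\mathcal E(g)=e^{a^*(g)}\Omega$, has norm at most $C^m\sqrt{m!}$. So the Dyson series of $e^{-itH}$ converges on these vectors. By Wick's theorem, $A(t)$ is the series \eqref{Z} with
\[
V=\mathcal H_S,\qquad L=-iH_S,\qquad B_a=-iD_a,\qquad k^\sharp=h,\qquad k^\flat=0 .
\]
Its Davies generator is
\[
M=-\sum_{e,e'}\sum_{a,b}P_eD_aP_{e'}D_bP_e\int_0^\infty h_{ab}(u)e^{iu(e-e')}\,du .
\]
Since $\overline{h_{ab}(u)}=h_{ba}(-u)$ and the continuous function $\hat h$ vanishes on $(-\infty,0]$, we have $M+M^*=-\mathcal R$. As $M$ commutes with $H_S$ and $\mathcal R\chi=0$, the golden rule gives the spectral gap hypothesis, with $r_0=\chi$ and $l_0=\chi^*$. So Theorem \ref{main} applies, with $\beta=1+s$ and $\kappa=i^{-1-s}J$.

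\subsection{Identification of the limits}

\begin{lem}\label{ident}
For real $\eps$ with $|\eps|\le\eps_0$, we have $\gamma(\eps)=-iE(\eps)$ and $l(\eps)=r(\eps)^*$. If $H$ has a ground state, then $e^{iEt}z(t)$ has a positive limit.
\end{lem}
\begin{proof}
Let $\mathcal N$ be the number operator and $H'=H+\eps\cdot D+\varsigma\mathcal N$, with $\varsigma\ge0$. This replaces $\omega$ by $\omega'=\omega+\varsigma$ and $h(t)$ by $e^{-i\varsigma t}h(t)$. The Main Lemma and Step 1 of Section \ref{proof} use only bounds on $|k|$ and the inequality $\|T-P\|\le\delta$. At fixed $\lambda$, the latter persists for small $\varsigma$ by continuity. So those results hold uniformly for small $\varsigma$, and $\gamma,r,l$ are continuous in $\varsigma$.

We first show that $\langle\Psi,e^{-itH'}\Psi'\rangle/z(t)$ converges for $\Psi,\Psi'$ in a dense subspace. Wick's theorem gives
\begin{gather*}
\langle\phi\otimes\mathcal E(g),e^{-itH'}\psi\otimes\mathcal E(g')\rangle=e^{\langle g,e^{-it\omega'}g'\rangle}\,\phi^*Z([0,t];\eps+f_t)\psi,\\
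f_t(a,u)=\lambda\langle g,e^{-i(t-u)\omega'}g_a\rangle+\lambda\langle g_a,e^{-iu\omega'}g'\rangle .
\end{gather*}
The prefactor tends to $1$ by the Riemann--Lebesgue lemma. Consider the vectors $g$ for which all the functions $\langle g,e^{-iu\omega}g_a\rangle$ are integrable in $u$. They form a dense subspace, since they include the $e^{iv\omega}g_b$ and everything orthogonal to these. Take $g,g'$ in it, with these integrals so small that $\|f_t\|_*\le c_0/4$, and take $\phi,\psi$ within $c_0$ of $\chi$. The resulting vectors are total, because $\mathcal E(\zeta g)$ is entire in $\zeta$.

By the bound $|\nabla_xF|\le C$, we may truncate the two terms of $f_t$ at a fixed distance from the corresponding ends of $[0,t]$, with an error in $F$ which is uniformly small in $t$. Then $F-\log z(t)$ results from changes in boundedly many blocks at each end. By the Main Lemma it is the sum of the effects of the two ends, up to $O(t^{-\alpha})$. Each effect converges, as in \eqref{incr}. This proves the convergence.

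Suppose now that $H'$ has an eigenvalue $E'$. Let $c$ be a limit point of the bounded function $e^{iE't}z(t)$. Along the corresponding sequence, $e^{-it(H'-E')}$ converges weakly. On our dense subspace, the limit is $c$ times a fixed form. The limit also fixes the eigenvector. Hence $c$ is nonzero and unique, so $e^{iE't}z(t)\to c$ and $\gamma=-iE'$. Moreover $e^{iE't}Z_\eps(t)$ converges. By the mean ergodic theorem, its limit $A_\infty$ is the compression of the eigenprojection to $\mathcal H_S\otimes\Omega$, so $A_\infty\ge0$. Thus $c=\langle\chi,A_\infty\chi\rangle>0$, $r=A_\infty\chi/c$ and $l=r^*$.

For $\varsigma>0$ the bosons are massive, and the bottom of the spectrum of $H'$ is then known to be an eigenvalue (\cite{DG}; see also \cite{AH}). As $\varsigma\to0$ it tends to $E(\eps)$, because the vectors in the domain of $H_f$ with finitely many bosons form a core for $H$. Letting $\varsigma\to0$ proves the first assertion. The case $\varsigma=0$, $\eps=0$ of the previous paragraph proves the second.
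\end{proof}

\subsection{Proof of Theorem \ref{amp}}

By Lemma \ref{ident}, $\partial_a\gamma=-im_a$ with $m_a$ real, and $\partial_al=(\partial_ar)^*$. Since $J$ is Hermitian,
\[
\kappa[\gamma,\gamma]=i^{1-s}\vartheta,\quad\kappa[r,\gamma]=-i^{-s}\xi,\quad\kappa[\gamma,l]=-i^{-s}\xi^*,\quad\kappa[r,l]=i^{-1-s}Q .
\]
So \eqref{Aasym} follows from \eqref{m2} and \eqref{m3}. Summing \eqref{m1} gives \eqref{zasym} with some complex $c\ne0$.

If $s>1$, then $c$ is the mass at $E$ of the spectral measure of $\chi\otimes\Omega$, so $c>0$. If $s=1$, the function $(1+it)^\vartheta e^{iEt}z(t)$ is holomorphic with polynomial growth in the lower half-plane, and tends to $c$ and $\bar c$ at the two ends of the real axis. By the Phragm\'en--Lindel\"of theorems, it is bounded and tends to $c$ at infinity in the whole half-plane. It is positive on the negative imaginary axis, so $c>0$.

It remains to let $\lambda\to0$. By \eqref{w0}, $\|H_Sr(\eps)\|\le C\lambda^2$. As $\langle\chi,r(\eps)\rangle=1$, we get $\|r(\eps)-\chi\|\le C\lambda^2$ for $|\eps|\le\eps_0$. By Cauchy's estimate, $\partial_ar$ and $\partial_a\gamma$ are bounded. Then \eqref{w1} reads $H_S\,\partial_ar=-(D_a-m_a)\chi+\ol$. Projecting on $\chi$ and on $\chi^\perp$ gives the last assertions. \qed

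\subsection{Proof of Theorem \ref{red}}

Let $V$ be the space of operators on $\mathcal H_S$ with the trace norm, and $L=-i[H_S,\cdot]$. Expand both propagators in $\Lambda_t$ and apply Wick's theorem. Write $D^{\rm L},D^{\rm R}$ for left and right multiplication by $D$. The four contractions between times $u>v$ add up to
\[
-\lambda^2(D_a^{\rm L}-D_a^{\rm R})\bigl(h_{ab}(u-v)D_b^{\rm L}-\overline{h_{ab}(u-v)}D_b^{\rm R}\bigr),
\]
the first factor acting at time $u$ and the second at time $v$. This is the formula of Feynman and Vernon \cite{FV}. Thus $\Lambda_t$ is the series \eqref{Z} with indices $a\pm$ and
\[
B_{a-}=-i[D_a,\cdot],\quad B_{a+}=D_a^{\rm L}+D_a^{\rm R},\quad k^\sharp_{a-,b+}=\Im h_{ab},\quad k^\flat_{a-,b-}=\Re h_{ab},
\]
the other entries being zero. The hypotheses of Theorem \ref{main} hold with $r_0=\rho_0$, $l_0=\Tr$, $\mu=0$ and $\cA_0=\{a-\}$. Note that $LP=PL=0$, since commutators are traceless.

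In the setting of Theorem \ref{amp}, with $M$ as in Section 6.1 and $D_a(x)=\sum_{e-e'=x}P_{e'}D_aP_e$, the Davies generator of $\Lambda_t$ is
\[
\rho\mapsto M\rho+\rho M^*+\sum_{x>0}\sum_{a,b}\hat h_{ab}(x)D_b(x)\rho D_a(x)^* .
\]
The last term strictly lowers the energy, so it does not affect the eigenvalues. By the golden rule, $0$ is a simple eigenvalue, with eigenvector $\chi\chi^*$, and the others have negative real part. This proves the parenthetical claim.

At $\eps=0$, and whenever $\eps$ has only components $a-$, the trace is preserved. So $z=1$, $\gamma=0$, $l_t=\Tr$ and $r=\rho_\infty$. In the expansion of $\nabla_{(b+,u)}\Tr Z(t)\psi$, a term whose latest leg is not the inserted one vanishes, since that leg carries a commutator. Hence this derivative equals $2\Tr(D_b\Lambda_u\psi)$. Integrating in $u$ and letting $t\to\infty$, we get
\[
\partial_{b+}\gamma=2\Tr(D_b\rho_\infty),\qquad(\partial_{b+}l)\psi=2\int_0^\infty\Tr(D_b\Lambda_u\psi)\,du\quad\text{if }\Tr\psi=0 .
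\]
Now \eqref{m3} gives \eqref{r2}, and \eqref{m2} gives \eqref{r1} for $\rho=\rho_0$. The general case follows by applying \eqref{r2} to $\rho-\rho_0$. The exponential statement is that of Theorem \ref{main}.

By \eqref{w0}, $(L+\lambda^2\widetilde M)\rho_\infty=\lambda^2\ol$. So any limit point $\bar\rho$ of $\rho_\infty$ as $\lambda\to0$ satisfies $L\bar\rho=0$. Apply to the same relation the time average $\Pi$ of $e^{-tL}$. Since $\Pi L=0$, we find $M\bar\rho=\Pi\widetilde M\bar\rho=0$, where $M$ is now the Davies generator of $\Lambda_t$. Thus $\bar\rho=\rho_0$.

Finally, let there be a single $D$. If $\partial\rho_\infty$ vanished along a sequence $\lambda\to0$, then \eqref{w1} would give $[D,\rho_0]=0$. If $\partial_+l$ vanished along such a sequence, then \eqref{w2} would give $2D-\partial_+\gamma\to0$, so $D$ would be scalar. Both are excluded. Since $l(\eps)\rho_0=1$, we have $(\partial_+l)\rho_0=0$, and so $\partial_+l$ is nonzero on traceless matrices. \qed

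\section{Application to the spin-boson model}\label{spin}

We prove Corollary \ref{sb}. The spectral density is $x^se^{-x}/\Gamma(1+s)$, so $J=1$, and the golden rule holds for $0\le\varphi<\pi/2$.

If $\varphi=0$, then $H$ commutes with $\sigma_z(-1)^{\mathcal N}$. So $A(t)$ is diagonal, $r_t=\chi$, and \eqref{m3} gives
\[
\langle\uparrow,A(t)\uparrow\rangle=z(t)\bigl(\langle\uparrow,Q\uparrow\rangle+o(1)\bigr)(it)^{-1-s},\qquad\langle\uparrow,Q\uparrow\rangle=\lambda^2(\Delta^{-2}+\ol).
\]
Hasler and Herbst \cite{HH} proved that this model has a ground state for small $\lambda$ as soon as $g,\omega^{-1/2}g\in L^2$. By Lemma \ref{ident}, $e^{iEt}z(t)$ has a positive limit for every $s>0$. This proves the first item.

In the second item, $m=-\sin\varphi+\ol$, which gives $\vartheta$. The case $\psi\not\perp r$ follows at once from \eqref{Aasym} and \eqref{zasym}. With one coupling operator we have $\xi\xi^*=\vartheta Q$, so for $\psi\perp r$
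\[
e^{iEt}\langle\psi,A(t)\psi\rangle=\bigl(c(1+\vartheta)\langle\psi,Q\psi\rangle+o(1)\bigr)(it)^{-2-\vartheta}.
\]
The coefficient is positive, because $r$ and $\partial r$ span $\mathbb C^2$.

In the third item, $\Im h(t)=-2t/(1+t^2)^2$, so $\beta=3$ and $\kappa=-2$. By symmetry, $\Lambda_t$ preserves the diagonal and the off-diagonal matrices, and $\partial\rho_\infty$ is off-diagonal. Since $L$ is invertible on off-diagonal matrices, \eqref{w1} gives $\partial\rho_\infty=-\sigma_x/\Delta+\ol$. Applying \eqref{r2} to the off-diagonal part of $\rho$ gives the limit of $t^3p(t)$. The linear form $\rho\mapsto\int_0^\infty p$ is nonzero by Theorem \ref{red} and vanishes on diagonal matrices, so its zeros in the Bloch ball lie in a plane. \qed

\end{document}
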